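# Phase Ordering in O(n) Symmetric Models at Zero Temperature: Slow Growth, Dynamic Exponent and Absence of Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase ordering in nonconserved O(n) models, $n\ge2$, that evolve by the Metropolis algorithm at the final temperature $T_f=0$. Recent simulations of the three-dimensional XY model gave a domain length $\ell(t)\sim t^{0.15}$ and left open whether this crosses over to the standard $t^{1/2}$ law. We prove that, in any space dimension, the excess energy after a quench from a paramagnetic state cannot decay with an exponent larger than $1/n$. For the XY model this holds for every starting temperature above $T_c$, and it excludes the decay $(\ln t)/t$ that accompanies $t^{1/2}$ growth. Under the usual scaling hypothesis we obtain $\ell(t)\le Kt^{1/4}(\ln t)^{1/2}$ at all late times, and $\ell(t)\le Kt^{1/(2n)}$ for $n\ge3$. We also prove, with matching upper and lower bounds, that a smooth non-static spin pattern of size $L$ has a lifetime of order $L^{2n}$. The dynamic exponent of this relaxation is thus exactly $z=2n$, instead of $2$. The cause is the vanishing of the acceptance rate with the local torque.

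## I. Introduction

A ferromagnet cooled suddenly from its paramagnetic phase orders through the growth of a characteristic length $\ell(t)$ [1]. For a nonconserved order parameter in space dimension $d=3$, the accepted law is $\ell\sim t^\alpha$, with $\alpha=1/2$ for any number $n$ of spin components [1,2]. The excess energy per spin then falls as $\ell^{-2}\ln\ell$ for the XY model ($n=2$) and as $\ell^{-2}$ for $n\ge3$ [2].

Quenches to $T_f=0$ can behave differently. In the 3D Ising model there is a long period of slow growth, after which the exponent $1/2$ is recovered [3]. Akram, Vadakkayil, Chatterjee and Das [4], in a study that also reports a Mpemba effect, found $\alpha\simeq0.15$ for the 3D XY model with Metropolis dynamics. They asked whether this too is a transient that ends in $t^{1/2}$ growth, and noted that their simulations could not reach the required sizes and times.

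Slow dynamics of continuous variables at zero temperature has been seen before. Mouritsen measured an exponent near $0.25$ in anisotropic models with soft domain walls [5]. Van Saarloos and Grant disputed its interpretation [6], and the value $1/2$ was recovered at nonzero temperature [7]. That a vanishing acceptance rate slows down zero-temperature Monte Carlo (MC) dynamics is known for a mean-field spherical model [8] and for a single particle in a well [9]. To our knowledge, its consequences for ordering on a lattice have not been established.

In this work we answer the question of Ref. [4] analytically, for the update rule used there. We prove that spins need a time of order at least $E^{-n}$ to turn by a finite angle, $E$ being the excess energy (Theorem 1). From this we deduce that $E$ cannot decay with an exponent above $1/n$ (Theorem 2), and that self-similar growth has $\alpha\le1/(2n)$ (Corollary). Finally we show that the time scale in Theorem 1 is attained, which gives $z=2n$ (Theorem 3). The three theorems use no scaling assumption.

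Several ideas are borrowed. Bounding displacement by dissipated energy is due, for gradient flows, to Kurchan and Laloux [10] and to Kohn and Otto [11], and the time-integrated form of Theorem 2 follows the latter. Energy budgets and arguments combining ergodicity with symmetry were used for zero-temperature Ising dynamics by Nanda, Newman and Stein [12]. The new ingredients are the nonlinear relation between speed and dissipation, and an estimate that controls spins with weak local fields, which can move at almost no energy cost.

Section II defines the models and the dynamics. Section III contains the results and their proofs. Section IV summarizes them and lists what remains open.

## II. Models and methods

We consider the Hamiltonian

$$H=-\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j ,\tag{1}$$

with unit vectors $\vec S_i\in\mathbb R^n$, $n\ge2$. The sites form either $\mathbb Z^d$ or a periodic box of side $L\ge3$, with $d\ge1$. We write $j\sim i$ for nearest neighbors.

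Each site attempts moves at the rings of an independent Poisson clock of unit rate. In a box this is the usual random selection of sites, with time in MC steps per site. The trial spin $\vec S'$ has a probability density $q$ on the sphere that depends only on its angle to $\vec S_i$. We assume that $q$ is bounded, and that $q\ge q_0>0$ for angles up to some $\Delta$. Without loss of generality $0<\Delta\le1/4$. A move is accepted if it does not raise $H$. Reference [4] has $n=2$, $d=3$ and $q$ uniform on $[-0.1,0.1]$. On $\mathbb Z^d$ the process is defined by the standard construction from clocks and random numbers [13].

Brackets denote averages over the initial state and the dynamics. The initial distribution is translation invariant. In a box this is no restriction, since the brackets may include an average over sites. The letters $c$ and $K$ denote positive constants that can change from line to line. Unless stated otherwise they depend only on $d$, $n$ and $q$.

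The local field and the torque are

$$\vec h_i=\sum_{j\sim i}\vec S_j,\qquad \vec\tau_i=P_i\vec h_i,\tag{2}$$

where $P_i$ projects onto the plane perpendicular to $\vec S_i$. Let $\delta_i\in[0,\pi]$ be the angle between $\vec S_i$ and $\vec h_i$, so that $|\vec\tau_i|=|\vec h_i|\sin\delta_i$. If $\vec h_i=0$, we assign to it the direction $-\vec S_i$. In every case a trial spin is accepted exactly when it lies within the angle $\delta_i$ of the field direction.

We write $\int_i f$ for the integral of $f(\vec S')\,q$ over the accepted trial spins at site $i$. The acceptance rate, speed and dissipation rate are then

$$A_i=\int_i1,\qquad v_i=\int_i|\vec S'-\vec S_i|,\qquad D_i=\int_i\vec h_i\cdot(\vec S'-\vec S_i).\tag{3}$$

Let $Y$ be a bounded function of finitely many spins, and $Y'$ its value after a move. Then $d\langle Y\rangle/dt=\sum_i\langle\int_i(Y'-Y)\rangle$, and the mean total variation of $Y$ grows at the rate $\sum_i\langle\int_i|Y'-Y|\rangle$.

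The excess energy per spin is

$$E(t)=\tfrac12\sum_{j\sim0}\langle1-\vec S_0\cdot\vec S_j\rangle\le2d .\tag{4}$$

Translation invariance gives $dE/dt=-\langle D_0\rangle$. Hence $E$ is nonincreasing, and

$$\int_s^t\langle D_0\rangle\,dt'\le E(s).\tag{5}$$

We measure the change of a configuration by

$$W(s,t)=\langle|\vec S_0(t)-\vec S_0(s)|\rangle ,\tag{6}$$

which obeys the triangle inequality.

We call an initial state on $\mathbb Z^d$ *paramagnetic* if it is ergodic under translations and invariant under reversal of all spins. This includes the starting temperature $T_s=\infty$, and any $T_s$ at which the translation-invariant Gibbs state is unique. For the XY model, Bricmont, Fontaine and Landau proved that this state is unique whenever the spontaneous magnetization vanishes [14]. Every $T_s>T_c$ is therefore covered, with no restriction on the magnetization.

For paramagnetic states $\langle\vec S_i(t)\rangle=0$. The correlation function is then $C(r,t)=\langle\vec S_i(t)\cdot\vec S_j(t)\rangle$, with $i$ and $j$ a distance $r$ apart along a lattice axis.

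## III. Results

We begin with a single spin. Under Langevin dynamics its speed would be proportional to $\delta_i$. Here an extra factor $\delta_i^{\,n-1}$ appears, because only a small cap of trial directions is accepted.

**Lemma 1.** *Every accepted move has $|\vec S'-\vec S_i|\le2\delta_i$. Moreover,*

$$A_i\le\min(1,K\delta_i^{\,n-1}),\qquad v_i\le K\delta_i^{\,n},\tag{7}$$

$$D_i\ge c\,|\vec h_i|\,\delta_i^{\,n+1},\qquad D_i\ge c\,|\vec\tau_i|^{n+1}.\tag{8}$$

*Proof.* The accepted set is a cap of angular radius $\delta_i$ that contains $\vec S_i$. Since $q$ is bounded, the first claim and Eq. (7) follow.

Put $\kappa=\Delta/(3\pi)$. Move from $\vec S_i$ through the angle $2\kappa\delta_i$, along a shortest arc towards the field direction. Let $B_i$ be the cap of radius $\kappa\delta_i$ around the point reached.

The points of $B_i$ lie at angles between $\kappa\delta_i$ and $3\kappa\delta_i\le\Delta$ from $\vec S_i$, so $q\ge q_0$ there. They lie within $(1-\kappa)\delta_i$ of the field direction, so they are accepted. Each lowers the energy by at least

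$$2|\vec h_i|\sin[(1-\kappa/2)\delta_i]\,\sin(\kappa\delta_i/2)\ge c|\vec h_i|\delta_i^2 .$$

The area of $B_i$ is at least $c\delta_i^{\,n-1}$, which gives the first bound in Eq. (8). The second follows from $|\vec\tau_i|\le|\vec h_i|\delta_i$ and $|\vec h_i|\le2d$. ∎

Where $|\vec h_i|$ is of order one, Lemma 1 gives $v_i\le KD_i^{n/(n+1)}$. This can fail where the field is weak, for example in a defect core. Such sites have density at most $KE$. However, if they moved at unit speed they would add $\int E\,dt$ to the displacement, which would permit $t^{1/2}$ growth.

To control them, we use the fact that a moving spin changes the torques on its neighbors, and that torques cause dissipation. Set $p=3$ for $n=2$ and $p=2$ for $n\ge3$, and define

$$G_i=\sum_{j\sim i}\int_i|P_j(\vec S'-\vec S_i)|^p .\tag{9}$$

The vector $P_j(\vec S'-\vec S_i)$ is the change of $\vec\tau_j$ caused by the move at $i$.

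**Lemma 2.**

*(a) For $n\ge3$, $G_i\ge c\delta_i^{\,n+1}$.*

*(b) For $n=2$, $G_i\ge c\delta_i^4$, provided that $\delta_i\ge1/8$ or that $\vec S_i\cdot\vec S_j\ge1/2$ for some $j\sim i$.*

*(c) For all $n\ge2$ and $s\le t$, $\int_s^t\langle G_0\rangle\,dt'\le KE(s)$.*

*Proof.* (a) Fix $j\sim i$. Since $n\ge3$, there is a unit vector $\vec e$ perpendicular to both $\vec S_j$ and the center of $B_i$. Then $|P_j(\vec S'-\vec S_i)|\ge|\vec e\cdot(\vec S'-\vec S_i)|$. Reflection along $\vec e$ preserves $B_i$, so $\vec e\cdot\vec S'$ has zero integral over $B_i$. Therefore

$$G_i\ge q_0\int_{B_i}(\vec e\cdot\vec S')^2\,d\vec S'\ge c\delta_i^{\,n+1}.$$

(b) Let $\psi$ and $\psi'$ be the angles of $\vec S_i$ and $\vec S'$, measured from $\vec S_j$. Then $|P_j(\vec S'-\vec S_i)|=|\sin\psi'-\sin\psi|$.

If $|\psi|\le\pi/3$, then on $B_i$ we have $|\psi'|\le\pi/3+1/4<\pi/2$ and $|\psi'-\psi|\ge\kappa\delta_i$. Hence $|\sin\psi'-\sin\psi|\ge c\delta_i$ on an arc of length $2\kappa\delta_i$, which gives the claim.

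If $\delta_i\ge1/8$, then $B_i$ contains an arc of length $\kappa/4$. The integral of $|\sin\psi'-\sin\psi|^3$ over such an arc is a positive continuous function of $\psi$ and of the position of the arc. By compactness it is at least $c$, and the claim follows because $\delta_i\le\pi$.

(c) Let $F(t)=\langle|\vec\tau_0|^p\rangle$. Since $|\vec\tau_0|\le\sum_{j\sim0}|\vec S_j-\vec S_0|$ and $|\vec\tau_0|\le2d$, we have $0\le F\le KE$.

A move at the origin lowers $|\vec\tau_0|^p$ by at most its present value. A move at a neighbor $j$ adds $\vec a=P_0(\vec S'-\vec S_j)$ to $\vec\tau_0$. Convexity gives $|\vec a|^p\le2^{p-1}(|\vec\tau_0+\vec a|^p+|\vec\tau_0|^p)$, so that

$$|\vec\tau_0+\vec a|^p-|\vec\tau_0|^p\ge2^{1-p}|\vec a|^p-2|\vec\tau_0|^p .$$

Summing over all moves and using translation invariance, we find

$$\frac{dF}{dt}\ge2^{1-p}\langle G_0\rangle-2\sum_{|j|\le1}\langle A_j|\vec\tau_0|^p\rangle .\tag{10}$$

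For $n=2$, Eqs. (7) and (8) give $A_j|\vec\tau_0|^3\le KD_0$. For $n\ge3$ and any $\epsilon>0$, Young's inequality, part (a) and Eq. (8) give

$$A_j|\vec\tau_0|^2\le K\delta_j^{\,n-1}|\vec\tau_0|^2\le\epsilon G_j+K_\epsilon D_0 .$$

For small $\epsilon$, the terms containing $G_j$ are absorbed by the first term on the right of Eq. (10). In both cases,

$$\langle G_0\rangle\le K\left(dF/dt+\langle D_0\rangle\right).$$

Integrating, and using Eq. (5) with $F(t)\le KE(t)\le KE(s)$, proves (c). ∎

We can now bound the displacement, uniformly in the system size and the initial state.

**Theorem 1.** *For all $0\le s\le t$,*

$$W(s,t)\le K\left[(t-s)\,E(s)^n\right]^{1/(n+1)} .\tag{11}$$

*Proof.* For $n\ge3$, Lemmas 1 and 2(a) give $v_0\le KG_0^{n/(n+1)}$. By Hölder's inequality,

$$W(s,t)\le\int_s^t\langle v_0\rangle\,dt'\le K(t-s)^{1/(n+1)}\Big(\int_s^t\langle G_0\rangle\,dt'\Big)^{n/(n+1)},$$

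and Lemma 2(c) completes this case.

For $n=2$, put $w=(t-s)E(s)^2$. Since $W\le2$, we may assume $w\le1$. Let $I_i=1$ if $\vec S_i\cdot\vec S_j<1/2$ for some $j\sim i$, and $I_i=0$ otherwise. By Markov's inequality, $\langle I_i\rangle\le4E(s)$ at all times after $s$.

If $I_i=0$, then $|\vec h_i|\ge d$, and Lemma 1 gives $v_i\le KD_i^{2/3}$. Hölder's inequality and Eq. (5) give

$$\int_s^t\langle D_0^{2/3}\rangle\,dt'\le w^{1/3}.\tag{12}$$

Suppose first that $t-s\le1$. Since $v_0\le2$, the times with $I_0=1$ contribute at most $8(t-s)E(s)\le Kw^{1/3}$ to $W$. Together with Eq. (12), this proves the claim.

Now let $t-s>1$. Fix a neighbor $k$ of the origin, and define

$$\vec Y=\phi(\vec S_0\cdot\vec S_k)\,\vec S_0 ,$$

where $\phi$ is $0$ below $3/4$, is $1$ above $7/8$, and is linear in between. By Markov's inequality, $\langle|\vec Y-\vec S_0|\rangle\le8E$.

A move at $i\in\{0,k\}$ changes $\vec Y$ by at most $K|\vec S'-\vec S_i|$. If $\delta_i<1/8$ and $\vec S_0\cdot\vec S_k<1/2$, the move is shorter than $1/4$ and $\vec Y$ stays zero. In all other cases Lemma 2(b) applies and gives $v_i\le K\delta_i^2\le KG_i^{1/2}$. Hence

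$$\int_i|\vec Y'-\vec Y|\le K\big(D_i^{2/3}+I_iG_i^{1/2}\big).$$

The Cauchy–Schwarz inequality and Lemma 2(c) give

$$\int_s^t\langle I_0G_0^{1/2}\rangle\,dt'\le[4(t-s)E(s)]^{1/2}[KE(s)]^{1/2}\le Kw^{1/2}.$$

Collecting terms, $W(s,t)\le K(w^{1/3}+w^{1/2})+16E(s)$. This is at most $Kw^{1/3}$, because $w\le1$, $t-s>1$ and $E\le2d$. ∎

Next we turn to quenches from the paramagnetic phase. If the energy decayed too fast, Eq. (11) would leave the spins unable to complete their alignment.

**Theorem 2.**

*(a) For any paramagnetic initial state on $\mathbb Z^d$,*

$$\int_1^\infty\left[t\,E(t)^n\right]^{1/(n+1)}\frac{dt}{t}=\infty .\tag{13}$$

*In particular, a bound $E(t)=O(t^{-\beta})$ is impossible for $\beta>1/n$.*

*(b) Let $T_s=\infty$ and $s\ge2$. On $\mathbb Z^d$, or in a box with $L\ge Ks$, there is a time $t\in[s,2s^{2n}]$ at which*

$$E(t)\ge c\,t^{-1/n}(\ln t)^{-1-1/n}.\tag{14}$$

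*Proof.* Let $\vec m_R(t)$ be the mean spin in a cube of side $R$ that contains the origin. Each site of the cube is joined to the origin by at most $dR$ bonds, and each bond has $\langle|\vec S_i-\vec S_j|\rangle\le\sqrt{2E}$. We write

$$\vec S_0(t)=\vec m_R(s)+[\vec m_R(t)-\vec m_R(s)]+[\vec S_0(t)-\vec m_R(t)]$$

and average the norms, to obtain

$$1\le\langle|\vec m_R(s)|\rangle+W(s,t)+dR\sqrt{2E(t)} .\tag{15}$$

(a) Suppose that the integral is finite. As $E$ is nonincreasing, the series $\sum_k[2^kE(2^k)^n]^{1/(n+1)}$ converges, and $E(t)\to0$. By Theorem 1 we can choose $s=2^{k_0}$ such that $W(s,2^k)\le1/2$ for all $k\ge k_0$. Taking $t=2^k\to\infty$ in Eq. (15) shows that $\langle|\vec m_R(s)|\rangle\ge1/2$ for every $R$.

The configuration at time $s$ is a translation-covariant function of the ergodic initial state and of random variables that are independent from site to site. It is therefore ergodic. By the mean ergodic theorem, $\vec m_R(s)\to\langle\vec S_0(s)\rangle=0$ as $R\to\infty$. This is a contradiction.

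(b) Let $b=\lceil4des\rceil$, where $e$ is Euler's number. Call a site $i$ exceptional if some path of $b$ distinct neighboring sites, starting at $i$, has clocks that ring at successively earlier times in $[0,s]$. This has probability at most $(2ds)^b/b!\le2^{-b}$. If $i$ is not exceptional, $\vec S_i(s)$ is determined by the initial spins and random variables within distance $b$ of $i$.

Replace $\vec S_i(s)$ by zero at the exceptional sites. The resulting vectors have zero mean by symmetry, and they are independent at distances larger than $2b$. Hence

$$\langle|\vec m_R(s)|\rangle\le2^{-b}+\left[(4b+1)/R\right]^{d/2}\le1/2$$

for $R=16(4b+1)\le Ks$.

Let $t_k=2^ks$, and let $N\le K\ln s$ be the first index with $t_N\ge s^{2n}$. Suppose that $E(t_k)\le a\,t_k^{-1/n}(\ln t_k)^{-1-1/n}$ for all $k\le N$. Theorem 1 then gives

$$W(s,t_N)\le NKa^{n/(n+1)}/\ln s\le Ka^{n/(n+1)} .$$

We also have $R\sqrt{E(t_N)}\le K\sqrt a$. If $a$ is a sufficiently small constant, these bounds contradict Eq. (15). ∎

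For the 3D XY model, a crossover to $\ell\sim t^{1/2}$ would bring with it $E\sim(\ln t)/t$ [2]. Theorem 2 excludes this for every $T_s>T_c$. Equivalently, the length $E^{-1/2}$ cannot grow with an exponent above $1/4$.

In Ref. [4] the length is instead read off from the decay of $C(r,t)$, which is found to scale with the master function of Bray, Puri and Toyoki [15]. For such self-similar growth, Theorem 1 gives a bound at every late time.

**Corollary.** *Consider a paramagnetic initial state, and let $\ell(t)$ be continuous and tend to infinity. Assume that*

*(i) $\sup_r|C(r,t)-\tilde C(r/\ell(t))|\to0$, with $\tilde C$ continuous and strictly decreasing;*

*(ii) $E(t)=O(\ell^{-2}(\ln\ell)^\sigma)$ for some $\sigma\ge0$.*

*Then, for all large $t$ and with a constant that also depends on (i) and (ii),*

$$\ell(t)\le K\,t^{1/(2n)}(\ln t)^{\sigma/2}.\tag{16}$$

Condition (ii) is the standard energy scaling, with $\sigma=1$ for $n=2$ and $\sigma=0$ for $n\ge3$ [2]. It is what the master function of Ref. [15] predicts at $r=1$.

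*Proof.* For large $t$, choose $s<t$ with $\ell(s)=\ell(t)/2$. Then $s\to\infty$ as $t\to\infty$. For $r=\lfloor\ell(t)\rfloor$, condition (i) gives

$$C(r,t)-C(r,s)\to\tilde C(1)-\tilde C(2)>0 .$$

The left side is at most $2W(s,t)$. Theorem 1 and condition (ii) now yield

$$t\ge t-s\ge cE(s)^{-n}\ge c\,\ell(t)^{2n}[\ln\ell(t)]^{-n\sigma}.$$

This implies first that $\ln\ell\le K\ln t$, and then Eq. (16). ∎

Thus $\alpha\le1/4$ for the XY model and $\alpha\le1/6$ for the Heisenberg model.

It remains to see whether the time scale $E^{-n}$ is the true one. Let $\vec u$ be a smooth map from the unit $d$-dimensional torus to the unit sphere. We call it *non-static* if $\nabla^2\vec u$ is not everywhere parallel to $\vec u$. An XY example is the spin wave with angle $\theta(x)=\cos2\pi x_1$.

Start a box of side $L$ from $\vec U_i=\vec u(i/L)$, and let the brackets include the average over sites. Define the lifetime $t_\epsilon(L)$ as the first time at which $W(0,t)=\epsilon$.

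**Theorem 3.** *For every non-static $\vec u$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$ and all large $L$,*

$$c\,L^{2n}\le t_\epsilon(L)\le K\,L^{2n}.\tag{17}$$

*Here $c$ and $K$ may also depend on $\vec u$ and $\epsilon$, but not on $L$.*

*Proof.* Smoothness gives $E(t)\le E(0)\le KL^{-2}$, so the lower bound follows from Theorem 1.

For the upper bound we show that the torque stays of order $L^{-2}$ or larger until the pattern has changed. We use the divergence form of the torque, a device familiar from the theory of sphere-valued maps [16].

For two fixed components $a,b$, write $\vec X\times\vec Y=X^aY^b-X^bY^a$. Since $\vec u$ is non-static, we can choose $a,b$ and a smooth function $f$, with $|f|\le1$, such that

$$\int f\,\vec u\times\nabla^2\vec u\,dx=2\gamma>0 .$$

Put $f_i=f(i/L)$, and let $\partial_\mu$ be the forward lattice difference. By antisymmetry of the product,

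$$\Phi(\vec S)\equiv L^{-d}\sum_if_i\,\vec S_i\times\vec h_i=-L^{-d}\sum_{i,\mu}(\partial_\mu f_i)\,\vec S_i\times\partial_\mu\vec S_i .\tag{18}$$

Because $\vec S_i\times\vec h_i=\vec S_i\times\vec\tau_i$, we have $\langle\Phi\rangle\le\langle|\vec\tau_0|\rangle$. A Taylor expansion gives $L^2\Phi(\vec U)\to2\gamma$ as $L\to\infty$.

With $\vec Z=\vec S(t)-\vec U$,

$$\vec S\times\partial_\mu\vec S-\vec U\times\partial_\mu\vec U=\vec Z\times\partial_\mu\vec S+\vec U\times\partial_\mu\vec Z .$$

We insert this in Eq. (18) and abbreviate $W=W(0,t)$. We have $|\partial_\mu f|\le K/L$, $\langle|\vec Z|^2\rangle\le2W$ and $\langle|\partial_\mu\vec S|^2\rangle\le2E(0)$. By the Cauchy–Schwarz inequality, the first term contributes at most $KL^{-2}W^{1/2}$ in absolute value.

In the second term we sum by parts. The lattice differences of $(\partial_\mu f)\vec U$ are bounded by $KL^{-2}$, so this term contributes at most $KL^{-2}W$. Since $W\le2$, it follows that

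$$\langle|\vec\tau_0|\rangle\ge L^{-2}\left(2\gamma-o(1)-KW^{1/2}\right),$$

where $K$ does not depend on $\epsilon$.

For small $\epsilon$, large $L$ and all $t<t_\epsilon$, the right side is at least $\gamma L^{-2}$. Equation (8) and Jensen's inequality then give $\langle D_0\rangle\ge cL^{-2(n+1)}$. By Eq. (5),

$$t_\epsilon\le KL^{2(n+1)}E(0)\le KL^{2n}.\qquad∎$$

The relaxation of smooth patterns therefore has $z=2n$ in every dimension, and the power $E^{-n}$ in Theorem 1 is optimal. No assumption was needed about the creation of defects during the evolution.

Finally, we comment on the measured value $\alpha\simeq0.15$, which lies below our bound $1/4$. Under condition (ii), Eqs. (5) and (8) give

$$\frac1t\int_t^{2t}\big\langle|\ell(t)^2\,\vec\tau_0(t')|^{n+1}\big\rangle\,dt'\le K\,\frac{\ell(t)^{2n}[\ln\ell(t)]^\sigma}{t}.\tag{19}$$

For any $\alpha<1/(2n)$ the right side tends to zero. The torques must then be negligible compared with $\ell^{-2}$, their natural size in a non-static pattern of scale $\ell$. An asymptotic exponent of $0.15$ would thus require the spin pattern to be in force balance to leading order. Pinning of vortex lines by the lattice is a plausible cause, but we have not proved this.

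## IV. Conclusion

We have derived rigorous bounds on ordering in O(n) models under zero-temperature Metropolis dynamics. The excess energy cannot decay with an exponent above $1/n$, self-similar growth has $\alpha\le1/(2n)$, and smooth non-static patterns relax with $z=2n$ exactly. The anomalous slowness reported in Ref. [4] for the 3D XY model is therefore not a transient on the way to standard $t^{1/2}$ coarsening, in contrast with the Ising case.

The XY bounds hold for every $T_s>T_c$, with the initial magnetization unrestricted. Whatever advantage a hotter start gains through the Mpemba effect, it cannot restore the standard law. We have not addressed the crossings of the relaxation curves themselves.

The mechanism belongs to the update rule at $T_f=0$. At $T_f>0$, thermal fluctuations keep the acceptance rate finite, which is consistent with the exponent $1/2$ seen there [4]. Zero-temperature Metropolis exponents for continuous spins should thus not be identified with those of Langevin dynamics, or of a real magnet.

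Two questions remain. The bound on the length defined through $C(r,t)$ relies on the scaling conditions (i) and (ii), which we have not derived. We have also not determined whether growth from a paramagnetic state eventually attains $\alpha=1/(2n)$, keeps a smaller exponent, or stops altogether.
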